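\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KO}{K\!O}
\newcommand{\Cl}{C\ell}
\newcommand{\CF}{\mathscr{CF}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sff}{sf}
\DeclareMathOperator{\spec}{spec}
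\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of the $\KO$--valued Robbin--Salamon theorem]
{A short proof of the Robbin--Salamon theorem for $\KO$--valued spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourne, Carey, Lesch and Rennie identified the $\KO$--valued spectral flow of a
path $A(t)$ of real skew-adjoint Fredholm operators with the Clifford index of an
operator built from $A(t)$ and $d/dt$. We prove this directly from the definition
of spectral flow. A mass term turns the path into a potential on the plane.
Horizontal lines compute the index, vertical lines compute the spectral flow, and
a quarter turn carries one family into the other.

The original statement needs a correction: under its hypotheses the operator can
fail to be Fredholm, or can have the wrong index. We prove the theorem under those
hypotheses for all large coupling constants, and for every coupling constant under
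a condition at infinity which is weaker than that of Robbin and Salamon.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a direct proof that the $\KO$--valued spectral flow of a path of
skew-adjoint operators is a Fredholm index. The proof rests on one estimate and
one explicit homotopy.

\subsection*{Background}

The equality between the spectral flow of a self-adjoint family $A(t)$ and the
index of $d/dt+A(t)$ goes back to Atiyah, Patodi and Singer \cite{APS76}. Robbin
and Salamon \cite{RS95} proved it for abstract families by means of an axiomatic
characterization. Later proofs subdivide the path \cite{DR20,FW24} or compute a
Kasparov product \cite{KL13,Dun19}. A version for families of real operators is
due to Ebert \cite{Ebe17}.

Bourne, Carey, Lesch and Rennie \cite{BCLR} defined a spectral flow with values in
$\KO_*(\R)$ for real skew-adjoint operators with Clifford symmetries. Their main
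result \cite[Sec.~8.2]{BCLR} is the corresponding index formula. To prove it they
cut the path into pieces, reduce each piece to finite dimensions, and deduce a
uniqueness theorem for spectral flow. They then check the axioms for the index,
drawing on \cite{RS95,KL13} for the analysis and for additivity under
concatenation. Recently Bourne, Carey, van den Dungen and Rennie
\cite[Sec.~9]{BCDR26} obtained a formula of this kind in the wider setting of Real
Hilbert $C^*$--modules, using $K\!K$--theory and van Daele $K$--theory.

\subsection*{The main results}

Theorem~\ref{t.main} is the formula
\[
  \sff_{r,s+2}(A(\cdot))=\ind_{r,s+2}(D_\lambda),\qquad
  D_\lambda=\begin{pmatrix}-\frac d{dt}&-\lambda A(t)\\
                           -\lambda A(t)&\frac d{dt}\end{pmatrix}.
\]
The operator $D_\lambda$ has one more Clifford symmetry than $A(t)$. Adding a
multiple $y$ of this symmetry to $A(x)$ gives a potential on the $(x,y)$--plane
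which is invertible outside a disc. Every line in the plane then carries a
differential operator, and a family of parallel lines sweeping across the disc
has a spectral flow. For horizontal lines this is the index of $D_\lambda$. For
vertical lines an elementary ODE splits off a copy of the original path. Rotating
the lines proves the formula.

We need no subdivision of the path, no uniqueness or gluing theorem and no
Kasparov product. The analytic part is proved in full. From \cite{BCLR} we take
only the definitions, and the Atiyah--Singer periodicity theorem serves only to
define the spectral flow, see Remark~\ref{r.Bott}.

In \cite{BCLR} the formula is stated for $\lambda=1$ under the assumptions
(A1)--(A3) of Sec.~\ref{ss.SA}. \emph{In that generality it is false}, as the
$4\times4$ matrices of Example~\ref{ex.counter} show. The Fredholm property is
quoted there from \cite{RS95} and \cite{KL13}, but the former assumes that $A(t)$
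has limits at $\pm\infty$ and the latter takes $\lambda$ large. We prove the
formula in both of these situations. We also prove it for $\lambda=1$ whenever
$D_\lambda$ is Fredholm for all $\lambda\ge1$; by the example, it is not enough
that $D_1$ be Fredholm. The role of a large coupling constant is known in the
complex case \cite{KL13,Dun19,SS21}.

The ingredients of the proof have earlier sources. The quarter turn is modelled on
Atiyah's rotation trick for Bott periodicity \cite{Ati68}. Writing an index as the
spectral flow of a massive operator is a form of the suspension map of
\cite{AS69}, and the zero mode on a vertical line is that of Jackiw and Rebbi
\cite{JR76}. Fukaya et al.\ \cite{FFM19,FFM20} combine these last two devices in
their work on the Atiyah--Patodi--Singer index, which is the closest to ours in
method. The estimate is of the kind used in \cite{RS95,KL13}. Our contribution is
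the homotopy \eqref{eq.rotation}, which makes these ingredients into a proof of
the Robbin--Salamon theorem.

\subsection*{Organization of the paper}

Sec.~\ref{s.SF} recalls the definitions and Sec.~\ref{s.RS} states the theorem.
The estimate is in Sec.~\ref{s.curves} and the rotation in Sec.~\ref{s.proof}.
Sec.~\ref{s.coupling} treats small coupling constants and contains the
counterexample. Appendix~\ref{s.app} matches our form of the Cayley transform with
that of \cite{BCLR}.

\section{The Clifford index and the $\KO$--valued spectral flow}\label{s.SF}

\subsection{Preliminaries and notation}

Hilbert spaces are real and separable, and spectra refer to the complexification.
A \emph{$\Cl_{r,s}$--Hilbert space} carries pairwise anti-commuting unitaries
$E_j=E_j^*$, $1\le j\le r$, and $F_k=-F_k^*$, $1\le k\le s$, called its
generators. It is a \emph{module} if it is finite dimensional. With $\sM_{r,s}$
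the Grothendieck group of modules, one puts
$A_{r,s+1}=\sM_{r,s}/\sM_{r,s+1}\simeq\KO_{s+1-r}(\R)$, cf.~\cite{ABS64}.

Let $\CF^{r,s+1}(H)$ be the set of possibly unbounded skew-adjoint Fredholm
operators in $H$ which anti-commute with the generators. The \emph{Clifford index}
of such an operator is
\[
   \ind_{r,s+1}(T)=[\ker T]\in A_{r,s+1}.
\]
We use the gap topology, that is, the norm topology on the resolvents
$(T-I)^{-1}$. A family with fixed domain $W$ which is continuous in $\sB(W,H)$ is
gap continuous. A continuous path in $\CF^{r,s+1}(H)$ with invertible endpoints is
called \emph{admissible}.

If a skew-adjoint unitary $\Gamma$ anti-commutes with a skew-symmetric operator
$X$, then $\inn{Xu,\Gamma u}=0$. Hence
\begin{equation}\label{eq.pyth}
  \|(X+y\Gamma)u\|^2=\|Xu\|^2+y^2\|u\|^2,\qquad y\in\R.
\end{equation}

\subsection{Definition and properties}

Let $\sU(H)$ be the space of unitaries $U$ such that
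$-1\notin\spec_{\mathrm{ess}}U$ and $GUG^{-1}=U^*$ for every generator $G$. The
subspace $\sU_*(H)$ on which $-1\notin\spec U$ is contracted to $I$ by
$U\mapsto\exp(\theta\log U)$, $0\le\theta\le1$. The Cayley transform
\[
  U(T)=(T+I)(T-I)^{-1}=I+2(T-I)^{-1}
\]
maps $\CF^{r,s+1}(H)$ continuously to $\sU(H)$, and $\ker(U(T)+I)=\ker T$.

Fix a $\Cl_{r,s}$--Hilbert space $H_\infty$ containing every irreducible module
infinitely often. We include $\sU(H)$ in $\sU(H_\infty)$ by $U\mapsto U\oplus I$
and an isomorphism $H\oplus H_\infty\simeq H_\infty$. The choice of isomorphism is
immaterial on $\pi_1$, since the group of $\Cl_{r,s}$--linear unitaries of
$H_\infty$ is connected \cite{Kui65}. For a $\Cl_{r,s+1}$--module $V$ let
$\beta(V)$ be the class of the loop
\begin{equation}\label{eq.model}
  \tau\mapsto\exp(-2\pi\tau F_{s+1})\in\sU(V),\qquad 0\le\tau\le1.
\end{equation}
By Atiyah and Singer \cite{AS69}, $\beta$ induces an isomorphism
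$A_{r,s+2}\to\pi_1(\sU(H_\infty),I)$.

\begin{dfn}[Spectral flow, {\cite[Sec.~5.1, 6.2]{BCLR}}]\label{d.sf}
For an admissible path $T_\bullet$ in $\CF^{r,s+1}(H)$, join the endpoints of
$U(T_\bullet)$ to $I$ inside $\sU_*(H)$. The spectral flow
$\sff_{r,s+2}(T_\bullet)\in A_{r,s+2}$ is the preimage under $\beta$ of the class
of this loop.
\end{dfn}

\begin{lemma}\label{l.props}
The spectral flow has the following properties.
\begin{enumerate}
\item \emph{Homotopy.} It is invariant under homotopies of admissible paths.
\item \emph{Stability.} Let $S_\bullet$, $T_\bullet$ be admissible paths in $H$,
$H'$, and let $j:H\to H'$ be a $\Cl_{r,s}$--linear isometry with
$jS_\tau\subset T_\tau j$ and $\ker T_\tau\subset jH$ for all $\tau$. Then
$\sff_{r,s+2}(S_\bullet)=\sff_{r,s+2}(T_\bullet)$.
\item \emph{Normalization.} On a $\Cl_{r,s+1}$--module $V$ the path
$-\tau F_{s+1}$, $-\mu\le\tau\le\mu$, has spectral flow $[V]$ for every $\mu>0$.
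\end{enumerate}
\end{lemma}

\begin{proof}
(1) Close up the paths using the contraction of $\sU_*(H)$.

(2) We have $U(T_\tau)j=jU(S_\tau)$, so $U(T_\tau)\simeq U(S_\tau)\oplus U'_\tau$
with $U'_\tau$ acting on $(jH)^\perp$. The point $-1$ is neither an eigenvalue of
$U'_\tau$ nor in its essential spectrum. Thus $U'_\bullet$ lies in
$\sU_*((jH)^\perp)$ and can be contracted to $I$.

(3) The unitary $U(-\tau F_{s+1})=\exp\bigl(-(\pi+2\arctan\tau)F_{s+1}\bigr)$ lies
in $\sU_*(V)$ for $\tau\ne0$. As $\tau$ runs through $[-\infty,\infty]$ it
traverses the loop \eqref{eq.model}.
\end{proof}

\subsection{The index as a spectral flow}

\begin{lemma}\label{l.mass}
Let $\cH$ be a $\Cl_{r,s+1}$--Hilbert space with last generator $\Gamma$, and let
$T\in\CF^{r,s+2}(\cH)$. For every $\mu>0$ the path $T-\tau\Gamma$,
$-\mu\le\tau\le\mu$, is admissible in $\CF^{r,s+1}(\cH)$, and its spectral flow is
$\ind_{r,s+2}(T)$.

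Consequently, $\ind_{r,s+2}$ is constant along paths in $\CF^{r,s+2}(\cH)$ which
have a fixed domain $\cW$ and are continuous in $\sB(\cW,\cH)$.
\end{lemma}

\begin{proof}
By \eqref{eq.pyth}, $T-\tau\Gamma$ is invertible for $\tau\ne0$. Apply Stability
to the inclusion of $\ker T$ in $\cH$, and then Normalization. The last claim
follows from Homotopy.
\end{proof}

\section{The Robbin--Salamon theorem}\label{s.RS}

\subsection{Standing assumptions}\label{ss.SA}

Let $H$ be a $\Cl_{r,s}$--Hilbert space. Let $W\subset H$ be a dense, compactly
embedded Hilbert space with $\|\xi\|\le\|\xi\|_W$. Let $A(t)$, $t\in\R$, be
skew-adjoint operators with domain $W$ which anti-commute with the generators. We
assume that there are positive constants $\kappa,C_1,C_2,R,c$ such that for all
$\xi\in W$ and $t,t'\in\R$:
\begin{enumerate}
\item[(A1)] $\|(A(t)-A(t'))\xi\|\le\kappa|t-t'|\,\|\xi\|_W$;
\item[(A2)] $C_1^2\|\xi\|_W^2\le\|\xi\|^2+\|A(t)\xi\|^2\le C_2^2\|\xi\|_W^2$;
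\item[(A3)] $\|A(t)\xi\|\ge c\|\xi\|$ if $|t|\ge R$.
\end{enumerate}
These are the assumptions of \cite[Sec.~8.1]{BCLR}, except that a bounded weak
derivative is required there. This implies (A1) by the mean value theorem. We
write $\sff_{r,s+2}(A(\cdot))$ for the spectral flow of $A$ on $[-R,R]$. By
Homotopy it is also that of $\lambda A$ on $[-M,M]$, for any $\lambda>0$ and
$M\ge R$.

The following condition, taken from \cite{Dun19}, is \emph{not} a standing
assumption.
\begin{enumerate}
\item[(A4)] There are $t_0\ge R$ and $\delta<1$ such that
$\|(A(t)-A(\pm t_0))\xi\|\le\delta\|A(\pm t_0)\xi\|$ for $\pm t\ge t_0$ and
$\xi\in W$.
\end{enumerate}
In view of (A2) and (A3), it holds if $A(t)$ converges in $\sB(W,H)$ as
$t\to\pm\infty$, which is the hypothesis of \cite{RS95}. In particular it holds
for a path on a compact interval extended by constants.

\subsection{Statement of the theorem}

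The matrices
\[
  K_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  L_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  \omega=K_1L_1=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}
\]
anti-commute pairwise. We use the same letters for their action on $H\otimes\R^2$.
Put
\[
  \cH=L^2(\R,H\otimes\R^2),\qquad
  \cW=H^1(\R,H\otimes\R^2)\cap L^2(\R,W\otimes\R^2),
\]
with $\|u\|_\cW^2=\int(\|u'(t)\|^2+\|u(t)\|_W^2)\,dt$. Cutting off and mollifying
shows that $C_c^\infty(\R,W\otimes\R^2)$ is dense in $\cW$. We make $\cH$ a
$\Cl_{r,s+1}$--Hilbert space with generators
\begin{equation}\label{eq.gens}
  E_j\otimes\omega\ \ (1\le j\le r),\qquad F_k\otimes\omega\ \ (1\le k\le s),
  \qquad \Gamma=-I\otimes L_1.
\end{equation}
All of them anti-commute with the operator
\[
  D_\lambda=\lambda A(t)\otimes\omega-\frac d{dt}\otimes K_1:\cW\to\cH,
  \qquad\lambda>0.
\]
The operator $D$ of \cite{BCLR} is $D_1$, with the same generators. Finally, put
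$a=C_1^2/(1+c^{-2})$ and $\lambda_0=2\kappa/a$.

\begin{theorem}\label{t.main}
Let $A(\cdot)$ satisfy \textup{(A1)--(A3)}.
\begin{enumerate}
\item For every $\lambda>0$ the operator $D_\lambda$ is skew-adjoint on $\cW$ and
essentially skew-adjoint on $C_c^\infty(\R,W\otimes\R^2)$.
\item For $\lambda\ge\lambda_0$ it lies in $\CF^{r,s+2}(\cH)$, and
\begin{equation}\label{eq.main}
  \sff_{r,s+2}(A(\cdot))=\ind_{r,s+2}(D_\lambda).
\end{equation}
\item If $\lambda_1>0$ and $D_\lambda$ is Fredholm for all $\lambda\ge\lambda_1$,
then \eqref{eq.main} holds for all $\lambda\ge\lambda_1$. Under \textup{(A4)},
$D_\lambda$ is Fredholm and \eqref{eq.main} holds for every $\lambda>0$.
\end{enumerate}
\end{theorem}

\section{Operators along plane curves}\label{s.curves}

\subsection{The basic estimate}

Fix $\lambda>0$. For $z=x+iy\in\C$ define
\[
  \bA(z)=A(x)\otimes\omega+\kappa y\,\Gamma:\ W\otimes\R^2\to H\otimes\R^2.
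\]
This operator is skew-symmetric. It anti-commutes with $K_1$ and with the
generators \eqref{eq.gens} other than $\Gamma$. By \eqref{eq.pyth} and (A1), the
map $z\mapsto\bA(z)$ is Lipschitz with constant $\kappa$. Put $\rho=R+c/\kappa$.
If $|z|\ge\rho$, then $|x|\ge R$ or $\kappa|y|\ge c$, and so
$\|\bA(z)\xi\|\ge c\|\xi\|$. Together with (A2) this gives, for all $z$,
\begin{equation}\label{eq.pointwise}
  \|\bA(z)\xi\|^2\ge a\|\xi\|_W^2-1_{\{|z|<\rho\}}\|\xi\|^2.
\end{equation}

By a \emph{curve} we mean either a bounded map $z:\R\to\C$ with Lipschitz constant
$\Lip(z)\le1$, or the map $z(t)=t$. It defines a bounded operator
\[
  D[z]=\lambda\bA(z(t))-\frac d{dt}\otimes K_1:\cW\to\cH,
\]
which is skew-symmetric in $\cH$ and depends continuously on $z$ in the supremum
norm. For $z(t)=t$ this is $D_\lambda$.

\begin{lemma}\label{l.est}
For every curve $z$ and every $u\in\cW$,
\begin{equation}\label{eq.weitz}
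  \|D[z]u\|^2\ge\|u'\|^2+\lambda^2\|\bA(z)u\|^2
     -\lambda\kappa\Lip(z)\int\|u(t)\|_W\|u(t)\|\,dt,
\end{equation}
with equality if $z$ is constant. There is a constant $C$, independent of $z$ and
$u$, such that
\begin{align}
  \|u\|_\cW^2&\le C\bigl(\|D[z]u\|^2+\|u\|^2\bigr),\label{eq.graph}\\
  \|u\|_\cW^2&\le C\Bigl(\|D[z]u\|^2+\int_{|z(t)|<\rho}\|u(t)\|^2\,dt\Bigr)
  \qquad\text{if }\lambda\ge\lambda_0.\label{eq.fred}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $u\in C_c^\infty(\R,W\otimes\R^2)$. The operator
$B(t)=K_1\bA(z(t))$ is symmetric, and $K_1D[z]u=\lambda Bu-u'$. The function
$h=\inn{Bu,u}$ is Lipschitz with compact support, and almost everywhere
\[
  |h'(t)-2\inn{B(t)u(t),u'(t)}|\le\kappa\Lip(z)\|u(t)\|_W\|u(t)\|.
\]
Since $\int h'=0$, expanding $\|\lambda Bu-u'\|^2$ gives \eqref{eq.weitz} and the
case of equality. Now insert \eqref{eq.pointwise}. We obtain \eqref{eq.graph} from
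\[
  \lambda\kappa\|\xi\|_W\|\xi\|
  \le\tfrac12a\lambda^2\|\xi\|_W^2+\tfrac{\kappa^2}{2a}\|\xi\|^2.
\]
If $\lambda\ge\lambda_0$, the left side is at most
$\frac12a\lambda^2\|\xi\|_W^2$, and \eqref{eq.fred} follows.
\end{proof}

\subsection{Skew-adjointness and the Fredholm property}

For $M>0$ let $\phi_M(t)=\max(-M,\min(t,M))$ and $D^M=D[\phi_M]$. The operators
$D^M$ and $D_\lambda$ agree on $[-M,M]$, so (A2) implies
\begin{equation}\label{eq.strong}
  D^Mw\to D_\lambda w\quad\text{in $\cH$ as }M\to\infty,\qquad w\in\cW.
\end{equation}
For a bounded interval $J$ the restriction map $\cW\to L^2(J,H\otimes\R^2)$ is
compact. Indeed, if finite rank orthogonal projections $P_n$ increase to the
identity of $H$, then $\|I-P_n\|_{W\to H}\to0$, and each map $u\mapsto P_nu|_J$ is
compact by Rellich's theorem.

\begin{prop}\label{p.fred}
For every curve $z$ the operator $D[z]$ is skew-adjoint on $\cW$. If
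$\lambda\ge\lambda_0$, it is Fredholm when the set $\{t:|z(t)|<\rho\}$ is bounded,
and invertible when this set is empty.
\end{prop}

\begin{proof}
By skew-symmetry and \eqref{eq.graph}, the maps $D[z]\pm I:\cW\to\cH$ are bounded
below, uniformly in $z$. We must show that they are onto.

Let $z=0$. The space $H$ is the orthogonal sum of the finite dimensional
eigenspaces $X$ of $A(0)^2$. On each $L^2(\R,X\otimes\R^2)$ the operator $D[0]$ is
a bounded skew-adjoint perturbation of $-K_1\frac d{dt}$. So the closed range of
$D[0]\pm I$ is dense. For bounded $z$, surjectivity follows by the method of
continuity along $D[\theta z]\pm I$, $0\le\theta\le1$. For $z(t)=t$ and $f\in\cH$,
solve $(D^M\pm I)u_M=f$. The $u_M$ are bounded in $\cW$, so some sequence of them
with $M\to\infty$ has a weak limit $u\in\cW$. Pairing with $w\in\cW$ and using
\eqref{eq.strong} gives $(D_\lambda\pm I)u=f$.

If $\{t:|z(t)|<\rho\}$ is bounded, then \eqref{eq.fred} and the compactness of
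restriction show that $D[z]$ has closed range and finite dimensional kernel. If
the set is empty, $D[z]$ is also injective. By skew-adjointness the cokernel is
isomorphic to the kernel.
\end{proof}

This proves part (1) of Theorem~\ref{t.main} and the Fredholm property in part
(2).

\section{Spectral flow and the Fredholm index}\label{s.proof}

Throughout this section $\lambda\ge\lambda_0$.

\subsection{The rotation}

\begin{prop}\label{p.rot}
For $M\ge\rho$ we have $\ind_{r,s+2}(D^M)=\sff_{r,s+2}(A(\cdot))$.
\end{prop}

\begin{proof}
Consider the curves and operators
\begin{equation}\label{eq.rotation}
  z_{\theta,\tau}(t)=e^{i\theta}\bigl(\phi_M(t)-i\tau\bigr),\qquad
  T_{\theta,\tau}=D[z_{\theta,\tau}],\qquad
  0\le\theta\le\tfrac\pi2,\quad|\tau|\le M.
\end{equation}
The curves depend continuously on $(\theta,\tau)$ in the supremum norm, and
$|z_{\theta,\tau}(t)|\ge\rho$ whenever $|t|\ge M$ or $|\tau|=M$. By
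Prop.~\ref{p.fred}, $\theta\mapsto T_{\theta,\bullet}$ is a homotopy of admissible
paths in $\CF^{r,s+1}(\cH)$. We compute the spectral flow at both ends.

At $\theta=0$ we have $T_{0,\tau}=D^M-\lambda\kappa\tau\,\Gamma$. By
Lemma~\ref{l.mass} the spectral flow is $\ind_{r,s+2}(D^M)$.

At $\theta=\pi/2$ the curve is $\tau+i\phi_M(t)$. Since $\Gamma=-K_1\omega$,
\[
  T_{\pi/2,\tau}=\lambda A(\tau)\otimes\omega+Q,\qquad
  Q=-K_1\Bigl(\frac d{dt}+\lambda\kappa\,\phi_M(t)\,\omega\Bigr).
\]
For $u\in\cW$ the vector $(A(\tau)\otimes\omega)u$ is orthogonal to
$\phi_M\Gamma u$ by \eqref{eq.pyth}, and to $K_1u'$ by the case of equality in
\eqref{eq.weitz}. Hence it is orthogonal to $Qu$, and
$\ker T_{\pi/2,\tau}\subset\ker Q$.

The solutions of $Qu=0$ are
$u(t)=\exp\bigl(-\lambda\kappa\,\omega\int_0^t\phi_M\bigr)u(0)$. As
$\int_0^t\phi_M$ grows like $M|t|$, such a solution is square integrable exactly
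when $\omega u(0)=u(0)$. Choose a unit vector $v\in\R^2$ with $\omega v=v$, and let
$\psi$ be the function $\exp\bigl(-\lambda\kappa\int_0^t\phi_M\bigr)$, normalized
in $L^2(\R)$. Then $\ker T_{\pi/2,\tau}$ lies in the range of the isometry
\[
  j:H\to\cH,\qquad (j\xi)(t)=\psi(t)\,\xi\otimes v.
\]
Because $\omega v=v$, the map $j$ is $\Cl_{r,s}$--linear and
$T_{\pi/2,\tau}\,j\xi=j\,\lambda A(\tau)\xi$ for $\xi\in W$. By Stability the
spectral flow is that of $\lambda A$ on $[-M,M]$, which is
$\sff_{r,s+2}(A(\cdot))$.
\end{proof}

\subsection{Removing the truncation}

If $A$ is constant near $\pm\infty$, then $D^M=D_\lambda$ for large $M$ and
\eqref{eq.main} is proved. The next lemma completes the proof of
Theorem~\ref{t.main}(2) in general.

\begin{lemma}\label{l.limit}
For large $M$ we have $\ind_{r,s+2}(D^M)=\ind_{r,s+2}(D_\lambda)$.
\end{lemma}

\begin{proof}
Let $V=\ker D_\lambda\subset\cW$ and let $P$ be the orthogonal projection onto
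$V^\perp$. It commutes with the generators \eqref{eq.gens}. The operator $PD^MP$
differs from $D^M$ by a bounded skew-adjoint operator of finite rank, so for
$M\ge\rho$ the two have the same index, by Lemma~\ref{l.mass} applied to the
segment joining them. It suffices to show that $\ker PD^MP=V$ for large $M$.

Otherwise there are $M_n\to\infty$ and $u_n\in\cW\cap V^\perp$ with
$\|u_n\|_\cW=1$ and $D^{M_n}u_n\in V$. We may assume that $u_n$ converges weakly
in $\cW$ to some $u\in V^\perp$. By \eqref{eq.strong},
\[
  \inn{D^{M_n}u_n,w}=-\inn{u_n,D^{M_n}w}\longrightarrow-\inn{u,D_\lambda w},
  \qquad w\in\cW.
\]
Taking $w$ in the finite dimensional space $V$ shows that $D^{M_n}u_n\to0$ in
norm. Taking $w$ arbitrary then shows that $u\in V$, so $u=0$. By compactness
$u_n\to0$ in $L^2([-\rho,\rho],H\otimes\R^2)$. Now \eqref{eq.fred} gives
$\|u_n\|_\cW\to0$, a contradiction.
\end{proof}

\begin{remark}\label{r.Bott}
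The bijectivity of $\beta$ was not used except to state Definition~\ref{d.sf}.
Read in $\pi_1(\sU(H_\infty),I)$, the proof shows directly that the loop defined
by $A(\cdot)$ is homotopic to the loop \eqref{eq.model} of the module
$\ker D_\lambda$.
\end{remark}

\section{The coupling constant}\label{s.coupling}

\subsection{Small coupling}

\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(3)}]
The map $\lambda\mapsto D_\lambda\in\sB(\cW,\cH)$ is continuous, so the first
claim follows from part (2) and Lemma~\ref{l.mass}.

Assume (A4) and let $\lambda>0$. If $u\in\cW$ is supported in $\pm t\ge t_0$, then
\eqref{eq.weitz} for the constant curve $\pm t_0$ gives
\[
  \|D_\lambda u\|\ge\|D[\pm t_0]u\|-\lambda\delta\|A(\pm t_0)u\|
  \ge(1-\delta)\lambda\|A(\pm t_0)u\|\ge(1-\delta)\lambda c\|u\|.
\]
For general $u$ apply this to $\chi_\pm u$, where $\chi_\pm$ is smooth, supported
in $\pm t\ge t_0$ and equal to $1$ for $\pm t\ge t_0+1$. With \eqref{eq.graph} and
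$J=[-t_0-1,t_0+1]$ we obtain
$\|u\|_\cW\le C'(\|D_\lambda u\|+\|u\|_{L^2(J)})$. So $D_\lambda$ is Fredholm, as
in Prop.~\ref{p.fred}.
\end{proof}

\subsection{A counterexample}

It is classical that the eigenvalues of a rotating coefficient matrix need not
govern the growth of solutions, see \cite{Cop78}. We use this to show that
(A1)--(A3) alone imply neither the Fredholm property of $D_1$ nor, when $D_1$ is
Fredholm, the index formula.

\begin{example}\label{ex.counter}
Take $r=s=0$ and $H=W=\R^2\otimes\R^2$. Let $\vartheta$ be a smooth function with
$\vartheta(t)=0$ for $t\le-1$ and $\vartheta(t)=5t$ for $t\ge1$. Put
\[
  O(t)=e^{\vartheta(t)L_1},\qquad S(t)=3I+5\,O(t)K_1O(t)^{-1},\qquad
  A(t)=S(t)\otimes L_1.
\]
The symmetric matrix $S(t)$ has eigenvalues $8$ and $-2$. Thus $A$ is smooth,
skew-adjoint and bounded with bounded derivative, and $|A(t)|\ge2$ for all $t$. It
satisfies (A1)--(A3), also in the form given in \cite{BCLR}, and
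$\sff_{0,2}(A(\cdot))=0$.

We have $-K_1D_\lambda=\frac d{dt}-\lambda S(t)\otimes L_1\otimes L_1$, and
$L_1\otimes L_1$ is a symmetric involution of $\R^4$ with trace zero. So this
operator is the sum of two copies of $\frac d{dt}-\epsilon\lambda S(t)$ for each
sign $\epsilon=\pm1$. Conjugation by $O(t)$ turns the latter into
\[
  \frac d{dt}-N_\epsilon(t),\qquad
  N_\epsilon(t)=\epsilon\lambda(3I+5K_1)-\vartheta'(t)L_1.
\]
For $t\le-1$ the matrix $N_\epsilon$ is constant with eigenvalues
$8\epsilon\lambda$ and $-2\epsilon\lambda$. For $t\ge1$ it is constant with
eigenvalues $3\epsilon\lambda\pm5\sqrt{\lambda^2-1}$.

\emph{The case $\lambda=1$.} No eigenvalue at either end is imaginary or zero, so
$D_1$ is Fredholm. For $\epsilon=1$ every nonzero solution of $w'=N_\epsilon w$
grows at $+\infty$. For $\epsilon=-1$ every solution decays at $+\infty$, and
those which decay at $-\infty$ form a line. Hence $\dim\ker D_1=2$. Modules over
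$\Cl_{0,2}\simeq\mathbb H$ have dimension divisible by $4$, and therefore
\[
  \ind_{0,2}(D_1)\ne0=\sff_{0,2}(A(\cdot))\quad\text{in }A_{0,2}\simeq\Z/2\Z.
\]

\emph{The case $\lambda=5/4$.} Now $N_1$ has a kernel vector $w_0\ne0$ for
$t\ge1$. For $0\ne\chi\in C_c^\infty(1,2)$ the functions $n^{-1/2}\chi(t/n)w_0$
have constant norm and tend weakly to zero, while their images under
$\frac d{dt}-N_1$ tend to zero in norm. So $D_{5/4}$ is not Fredholm. This is the
operator $D_1$ of the path $\frac54A$, which also satisfies (A1)--(A3).
\end{example}

\appendix

\section{Conventions for the Cayley transform}\label{s.app}

We check that Definition~\ref{d.sf} agrees with the one in \cite{BCLR}, signs
included. For $s\ge1$ the latter uses the space $\tilde\Omega_{r,s}$ of
skew-adjoint unitaries $J$ which anti-commute with the generators other than $F_s$
and satisfy $\|J-F_s\|<2$ in the Calkin algebra. Loops are closed up in the subset
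on which this inequality holds in norm.

Put $g=(I+F_s)/\sqrt2$. Then $g^2=F_s$, and $Xg=g^{-1}X$ whenever $X$
anti-commutes with $F_s$. For a unitary $U$ let $J=gUg$. The relation
$F_sUF_s^{-1}=U^*$ is equivalent to $J^2=-I$, and for any other generator
$GUG^{-1}=U^*$ is equivalent to $GJG^{-1}=J^*$. Moreover $J-F_s=g(U-I)g$. So
$U\mapsto gUg$ is a homeomorphism of $\sU(H)$ onto $\tilde\Omega_{r,s}$ which takes
$\sU_*(H)$ onto the subset just described. Finally,
\[
  gU(T)g=-F_s(I+TF_s)(I-TF_s)^{-1},\qquad
  ge^{-2\pi\tau F_{s+1}}g=F_se^{-2\pi\tau F_{s+1}F_s}.
\]
These are the Cayley transform of \cite[Sec.~5.1]{BCLR} and the loop which
represents $[V]$ in \cite[Appendix~A]{BCLR}.

For $r=s=0$ the two definitions coincide. For $s=0<r$ there is no generator $F_s$,
and the formulas of \cite{BCLR} are read through $(1,1)$--periodicity. That is,
one passes to $T\otimes\omega$ on $H\otimes\R^2$, with generators
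$E_j\otimes\omega$, $K_1$ and $L_1$. The map
\[
  U\mapsto U\otimes\tfrac12(I+\omega)+U^*\otimes\tfrac12(I-\omega)
\]
is a homeomorphism $\sU(H)\to\sU(H\otimes\R^2)$ which takes $U(T)$ to
$U(T\otimes\omega)$, and the loop \eqref{eq.model} of $V$ to that of
$V\otimes\R^2$. So the definitions agree in this case too.

\end{document}
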